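\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Proton-proton multiplicity distributions: a scaling law for all central pseudo-rapidity intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain exact results for $pp$ multiplicity distributions in multiple-scattering models with an arbitrary profile and any number of diffractive channels. Although KNO scaling fails, the distribution weighted by the number of particles scales at high energy, with the same limit in every central pseudo-rapidity interval. For independently emitted clusters we prove that the ratio of each KNO moment at two energies increases with the size of the interval, so that it equals one for at most one size. In the dual parton model we compute this size, locate the rise of the KNO tail and derive the parameter-free bounds $C_3\le\frac75C_2^2$ and $C_4\le\frac52C_2^3$.
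\end{abstract}

\section{Introduction}

At the LHC, the energy dependence of the charged multiplicity distribution $P_n$ changes with the size of the pseudo-rapidity interval $|\eta|<\eta_0$. Koba-Nielsen-Olesen (KNO) scaling \cite{kno} requires the function $\psi(z)=\av{n}P_n$ of $z=n/\av{n}$, and its moments $C_q=\av{n^q}/\av{n}^q$, to be independent of $s$. Between 0.9 and 7~TeV, CMS finds that it holds for $\eta_0=0.5$ and is strongly broken for $\eta_0=2.4$ \cite{cms}. The moments of the ATLAS distributions for $\eta_0=2.5$ keep rising up to 13~TeV \cite{kt}.

Capella and Ferreiro \cite{cf} reproduced the CMS pattern in the dual parton model (DPM) \cite{dpm}, with the quasi-eikonal weights also used in the quark gluon string model \cite{qgsm}. Their result is numerical, for two intervals, three energies and one set of parameters. They attributed it to a competition between multiple scattering, which broadens $\psi$, and the Poisson fluctuations of each collision, which fade with energy. Later numerical studies include QCD-inspired eikonals \cite{bl}, soft and semihard components \cite{mn}, the fragmentation region \cite{tgn}, and multi-channel eikonals with string overlap \cite{lr}. Analytic KNO functions have been derived in particular cascade and Pomeron-loop models \cite{kl,op,roa}, and geometrical scaling has long been known to lead to KNO scaling \cite{ddd}. To our knowledge, these works do not establish which features of the CMS pattern follow from multiple scattering alone, or what replaces KNO scaling when the opacity grows.

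We answer both questions for a class of models which contains the DPM of \cite{cf} and the multi-channel weights of \cite{lr}. Our main result is that KNO scaling is replaced at high energy by
\begin{equation}\label{law}
\psi(z)\simeq\frac{1}{C_2^2}\,\chi\!\left(\frac{z}{C_2}\right),
\end{equation}
where $\chi$ depends neither on $s$ nor on $\eta_0$. The whole violation is thus carried by the single number $C_2$. We give the precise meaning of (\ref{law}) and its exact error in Section~3. In Section~4 we prove the dependence on $\eta_0$ seen in \cite{cf} for every moment and every pair of energies. We also show that the broadening found there is reversed in the extreme tail.

Eq.~(\ref{law}) is a statement about $nP_n$, a quantity emphasized by Hegyi, who also studied generalized KNO rescalings \cite{hegyi}. The use of $\av{n^2}/\av{n}$ as the scale is borrowed from the theory of cluster aggregation \cite{vf}.

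\section{The Model}

Consider an eikonal model in which the opacity for a pair $i,j$ of diffractive eigenstates has the form $\Omega_{ij}(s,b)=Z(s)\,\omega_{ij}(b/\sqrt{A(s)})$. The profiles $\omega_{ij}$ and the area $A(s)$ are arbitrary, and $Z(s)$ increases continuously and without bound. The AGK rules \cite{agk} give a Poisson distribution for the number $k$ of inelastic collisions at fixed $b,i,j$. Collecting the integral over $b$ and the sum over channels into an energy-independent positive measure $\nu$ on $\omega>0$, we have
\begin{equation}\label{sk}
\sigma_k=A\int\nu(d\omega)\,e^{-Z\omega}\frac{(Z\omega)^k}{k!}\qquad(k\ge1).
\end{equation}
We assume that $\mu_j=\int\omega^j\nu(d\omega)$ is finite for $j\ge1$, and normalize $\mu_1=1$. The Born term is then $\sigma_P=\sum_kk\sigma_k=AZ$. The non-diffractive cross-section and the average number of collisions are
\begin{equation}\label{Phi}
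\sigma_{ND}=A\,\Phi(Z),\qquad \av{k}=\frac{Z}{\Phi(Z)},\qquad \Phi(Z)=\int\nu(d\omega)\,(1-e^{-Z\omega}).
\end{equation}
Since $\Phi$ is strictly concave and $\Phi(0)=0$, $\av{k}$ increases strictly with energy.

The choice $\nu(d\omega)=d\omega/\omega$ on $0<\omega\le1$ turns (\ref{sk}) into an incomplete gamma function and gives the weights of \cite{cf},
\begin{equation}\label{qe}
\sigma_k=\frac{\sigma_P}{kZ}\Big[1-e^{-Z}\sum_{i<k}\frac{Z^i}{i!}\Big],\qquad
Z=\frac{2C_E\gamma_P\,e^{\Delta\xi}}{R^2+\alpha'_P\xi}.
\end{equation}
Here $\xi=\ln(s/1\,{\rm GeV}^2)$ and $1+\Delta$ is the Pomeron intercept. In this case
\begin{equation}\label{ein}
\mu_j=\frac1j,\qquad \Phi(Z)=\ln Z+\gamma_E+\int_Z^\infty\frac{e^{-x}}{x}\,dx,
\end{equation}
with $\gamma_E$ Euler's constant. The weights of \cite{lr}, with the real part of the amplitude neglected, have $\mu_j=(\overline{\gamma^j})^2/j$. The bar denotes the average over the couplings $\gamma$ of the eigenstates.

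The $k$ collisions contribute independently to the multiplicity $n$ in the interval. Each gives a multiplicity $n_0$ with the same energy-independent distribution. Apart from having finite moments, this distribution is arbitrary, so correlations within one collision are allowed. We write
\begin{equation}
m=\av{n_0},\qquad c_r=\av{n_0^r}/m^r,\qquad \av{n}=m\av{k}.
\end{equation}
In \cite{cf}, $n$ counts clusters of $K$ charged particles each, and $n_0$ is Poissonian with $m=3\eta_0/K$. With $u=1/m$,
\begin{equation}\label{cr}
c_2=1+u,\qquad c_3=1+3u+u^2,\qquad c_4=1+6u+7u^2+u^3.
\end{equation}
Below, ``DPM'' means (\ref{qe}) together with this Poisson distribution.

\section{Multiplicity distributions}

Let $g(t)=\av{t^{n_0}}$. At fixed opacity $x=Z\omega$, the multiplicity has a compound Poisson distribution $Q_n(x)$ with generating function $e^{x[g(t)-1]}$. Since $k=0$ contributes only to $n=0$,
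\begin{equation}\label{Pn}
P_n=\frac1\Phi\int\nu(d\omega)\,Q_n(Z\omega)\qquad(n\ge1).
\end{equation}
The moments follow by composing generating functions, as in any superposition model \cite{bo}. In terms of the formal series $h(t)=\sum_{r\ge1}c_rt^r/r!$,
\begin{equation}\label{H}
H(t)\equiv\sum_{q\ge1}C_q\frac{t^q}{q!}=\frac1\Phi\sum_{j\ge1}\frac{\mu_j}{j!}\big[Z\,h(t/\av{k})\big]^j .
\end{equation}
Hence $C_q/\Phi^{q-1}$ is a polynomial in $1/Z$ with constant term $\mu_q$. In particular,
\begin{align}
C_2&=\Phi\Big(\mu_2+\frac{c_2}{Z}\Big),\qquad
C_3=\Phi^2\Big(\mu_3+\frac{3c_2\mu_2}{Z}+\frac{c_3}{Z^2}\Big),\nonumber\\
C_4&=\Phi^3\Big(\mu_4+\frac{6c_2\mu_3}{Z}+\frac{(4c_3+3c_2^2)\mu_2}{Z^2}+\frac{c_4}{Z^3}\Big).\label{Cq}
\end{align}
If the opacity is positive at all $b$, the total mass of $\nu$ is infinite and $\Phi\to\infty$. All $C_q$ with $q\ge2$ then diverge, in small intervals as well as in large ones. In DPM, $C_q\sim(\Delta\ln s)^{q-1}/q$.

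The divergent factor $\Phi$ comes from peripheral events, which are numerous but produce few particles. Let us therefore weight each event by its multiplicity, and measure $n$ in units of its weighted mean:
\begin{equation}\label{W}
P^*_n=\frac{nP_n}{\av{n}},\qquad y=\frac{n\av{n}}{\av{n^2}}=\frac{z}{C_2},\qquad
W_q\equiv\av{y^q}_*=\frac{C_{q+1}}{C_2^{\,q}}.
\end{equation}
A star denotes a weighted average. These quantities do not depend on $\sigma_{ND}$, or on the number of events with an empty interval.

The scaling law is the following. {\it In every interval, the weighted distribution of $y$ converges as $s\to\infty$ to the distribution of $\omega/\mu_2$, where $\omega$ has the probability law $\omega\,\nu(d\omega)$. Its moments satisfy}
\begin{equation}\label{Wlim}
W_q=\frac{\mu_{q+1}}{\mu_2^{\,q}}+O(1/Z).
\end{equation}
Calling the limiting distribution $y\chi(y)\,dy$ gives (\ref{law}).

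Eq.~(\ref{Wlim}) follows from (\ref{H}), because $\Phi$ cancels in $W_q$. To obtain the convergence of the distribution and its error, write the joint weighted distribution of $\omega$ and $n$ from (\ref{Pn}) as
\begin{equation}
\omega\,\nu(d\omega)\times\frac{nQ_n(x)}{mx},\qquad x=Z\omega .
\end{equation}
Both factors are normalized. The second has generating function $(t/m)(dg/dt)\,e^{x[g(t)-1]}$. At fixed $\omega$, $n/m$ is therefore a sum of two independent terms, a standard property of weighted compound Poisson laws \cite{size}. The first term has mean $c_2$ and variance $c_3-c_2^2$. The second has mean $x$ and variance $c_2x$. Let us define
\begin{equation}
w=\frac{c_2}{c_2+\mu_2Z},\qquad \beta=\frac{\mu_3}{\mu_2^2},\qquad\theta=\frac{c_3}{c_2^2}.
\end{equation}
Since $y=n/[m(c_2+\mu_2Z)]$, we have
\begin{equation}
y=(1-w)\frac{\omega}{\mu_2}+w+\zeta,\qquad \av{\zeta^2}_*=w(1-w)+(\theta-1)w^2,
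\end{equation}
where $\zeta$ has zero mean at each $\omega$. The variable $\omega/\mu_2$ has mean 1 and variance $\beta-1$. We obtain two identities, valid at every energy:
\begin{align}
\big\langle(y-\omega/\mu_2)^2\big\rangle_*&=w+(\beta+\theta-3)\,w^2,\label{err}\\
W_2&=\beta(1-w)^2+3w(1-w)+\theta w^2.\label{W2}
\end{align}
Since $w=O(1/Z)$, eq.~(\ref{err}) proves the convergence. In DPM the mean square error falls as $s^{-\Delta}\ln s$, and $y$ becomes uniform between 0 and 2. Thus $\chi(y)=1/(2y)$ in this range, which reflects the familiar $1/k$ behaviour of (\ref{qe}) for $k<Z$, and $W_q\to2^q/(q+1)$.

The lowest $W_q$ are stable long before this limit is reached. {\it In DPM, for any values of the parameters,}
\begin{equation}\label{bounds}
\frac43\le\frac{C_3}{C_2^2}\le\frac75,\qquad 2\le\frac{C_4}{C_2^3}\le\frac52 .
\end{equation}
{\it The upper bounds hold at all energies and in all intervals. The lower bounds hold when $Z\ge2c_2$.} Indeed, with $\theta_4=c_4/c_2^3$, eqs.~(\ref{Cq}) and (\ref{W2}) become
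\begin{align}
W_2&=\tfrac43+\tfrac13w-\big(\tfrac53-\theta\big)w^2,\nonumber\\
W_3&=2(1-w)^3+8w(1-w)^2+(4\theta+3)w^2(1-w)+\theta_4w^3 .
\end{align}
From (\ref{cr}), $\theta=1+u/(1+u)^2$ lies between 1 and $5/4$, and $\theta_4=1+(3u+4u^2)/(1+u)^3$ lies between 1 and 2. The upper values give
\[
W_2\le\tfrac75-\tfrac5{12}\big(w-\tfrac25\big)^2,\qquad W_3\le2+2w(1-w).
\]
The lower values give
\[
W_2\ge\tfrac43+\tfrac13w(1-2w),\qquad W_3\ge2+2w(1-w)^2+w^2(1-2w).
\]
As $Z\ge2c_2$ means $w\le1/2$, this proves (\ref{bounds}). The value $7/5$ is attained at $m=1$, $Z=6$.

The scaling of the moments survives the string overlap introduced in \cite{lr}. Suppose that at fixed $k$ the multiplicity is Poissonian with mean $f(k)$, where $f(0)=0$ and $f(k)/k^\rho\to f_0>0$ for some $0<\rho\le1$ with $\mu_\rho<\infty$. The model of \cite{lr} has $\rho=1/2$. For $k$ Poissonian with mean $x$, and any $p>0$, one has $\av{k^p}\le{\rm const}\,(x+x^p)$. This follows from $k^p\le k^{\lceil p\rceil}$ for $x\le1$ and from Jensen's inequality for $x\ge1$. Together with the law of large numbers, it gives $\av{f(k)^l}/x^{l\rho}\to f_0^l$ as $x\to\infty$. Dominated convergence in (\ref{sk}) then yields $\sum_k\sigma_kf(k)^l\sim Af_0^l\mu_{l\rho}Z^{l\rho}$. At fixed $k$, $\av{n^q}$ is a polynomial in $f(k)$ with leading term $f(k)^q$ and no constant term. Therefore
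\begin{equation}
W_q\to\frac{\mu_{(q+1)\rho}\;\mu_\rho^{\,q-1}}{\mu_{2\rho}^{\,q}} .
\end{equation}
The limit does not involve $f_0$, which carries the dependence on the interval. For the weights (\ref{qe}) it equals $2^q/(q+1)$ for every $\rho$.

\section{KNO scaling and its violation}

We return to independent collisions and compare two energies $s<s'$, with primed quantities referring to $s'$. Let each collision emit narrow clusters independently and uniformly in $\eta$, with any distribution of the decay multiplicity. The cumulants of $n_0$ are then positive and proportional to $\eta_0$. Define $r_l=\av{k^l}'/\av{k^l}$.

{\it For every $\nu$ and every integer $q\ge2$, the ratio $V_q=C_q'/C_q$ is a strictly increasing function of $\eta_0$. It runs from $r_1^{1-q}<1$ at $\eta_0\to0$ to $r_q/r_1^q$ at $\eta_0\to\infty$. Thus $V_q=1$ for at most one value $\eta_0=\eta_q$, which exists if and only if $r_q>r_1^q$.} The moment then falls with energy in all smaller intervals and rises in all larger ones.

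We first show that $r_l$ increases with $l$. From (\ref{sk}), $\av{k^l}=\Phi^{-1}\sum_{j=1}^lS(l,j)\mu_jZ^j$, where $S(l,j)$ are the Stirling numbers of the second kind. Hence $r_l$ equals $\Phi(Z)/\Phi(Z')$ times the mean of the increasing function $(Z'/Z)^j$ with weights $S(l,j)\mu_jZ^j$. In going from $l$ to $l+1$, the weights with $j\le l$ are multiplied by
\begin{equation}
\frac{S(l+1,j)}{S(l,j)}=j+\frac{S(l,j-1)}{S(l,j)} .
\end{equation}
This factor increases with $j$, because $S(l,j)^2\ge S(l,j-1)S(l,j+1)$ \cite{lieb}. Two increasing functions have non-negative covariance, so the reweighting cannot lower the mean. The new term $j=l+1$ raises it strictly. Thus $r_{l+1}>r_l$.

At fixed $k$, the cumulants of $n$ are positive multiples of $k\eta_0$. Expressing moments through cumulants gives $\av{n^q}=\sum_{l=1}^qb_l\,\eta_0^l\av{k^l}$, with $b_l>0$ independent of $s$ and $\eta_0$. Therefore
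\begin{equation}
V_q=r_1^{-q}\sum_{l=1}^q\pi_lr_l,\qquad\pi_l=\frac{b_l\,\eta_0^l\av{k^l}}{\av{n^q}},
\end{equation}
and
\begin{equation}
\frac{dV_q}{d\ln\eta_0}=r_1^{-q}\sum_{i<l}\pi_i\pi_l\,(l-i)(r_l-r_i)>0 .
\end{equation}
The two limits follow because $\pi_1\to1$ at small $\eta_0$ and $\pi_q\to1$ at large $\eta_0$. This completes the proof.

For $q=2$ we can be explicit, for any distribution of $n_0$. Eq.~(\ref{Cq}) reads
\begin{equation}\label{lin}
C_2\av{k}=c_2+\mu_2Z .
\end{equation}
Differentiating it gives
\begin{equation}
\frac{dC_2}{d\ln\av{n}}=\bar C(s)-C_2,\qquad\bar C=\frac{\mu_2}{d\av{k}/dZ}.
\end{equation}
In all intervals $C_2$ is driven towards the same value $\bar C(s)$. In DPM, this value and the interval in which $C_2$ is stationary are
\begin{equation}\label{eta2}
\bar C=\frac{\Phi^2}{2(\Phi-1+e^{-Z})},\qquad
\eta_2(s)=\frac K3\left[\frac{Z(1-e^{-Z})}{2(\Phi-1+e^{-Z})}-1\right]^{-1}.
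\end{equation}
At high energy $\eta_2$ shrinks as $\ln Z/Z$, and the mean number of clusters in the critical interval tends to two.

Within our class, the statement that multiple scattering breaks KNO scaling has exactly one exception. {\it If $C_2$ is constant over a range of energies, then $C_2=2$. If $C_2,\dots,C_Q$ are all constant, then $C_q=q!$ for $q\le Q$.} To see this, note that $\Phi$ is analytic for $Z>0$. With constant $C_2$, eq.~(\ref{lin}) therefore extends to all $Z>0$. Comparison with $Z/\Phi=1+\mu_2Z/2+O(Z^2)$ gives $C_2=c_2=2$. It follows that $\Phi=Z/(1+\mu_2Z/2)$ and $\mu_j=j!\,(\mu_2/2)^{j-1}$. The sum (\ref{H}) is now geometric, and can be written as
\begin{equation}
\frac1{H(t)}-\frac1t+1=\frac{D(t/\av{k})}{\av{k}},\qquad D(t)=\frac1{h(t)}-\frac1t+1 .
\end{equation}
The coefficient of $t^i$ on the left involves only $C_2,\dots,C_{i+2}$. On the right it is proportional to $\av{k}^{-i-1}$, so it is constant only if it vanishes. Hence $H(t)=t/(1-t)$ through order $t^Q$, as claimed. The only possible exact KNO function is thus $e^{-z}$, the form also found in \cite{kl,op}. It is realized, for a continuous $n_0$, by R\'enyi's geometric sum of exponential variables \cite{renyi}.

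We turn finally to the tail of $\psi$ in DPM. Let $T(z)=\sum_{n>z\av{n}}P_n^*$ be the fraction of particles produced in events beyond $z$. We define the onset $z_{\rm on}$ of the rise as a point where $T'-T$ is largest. For smooth curves, this is a point where the KNO function at $s'$ overtakes the one at $s$. {\it For $s\to\infty$ at fixed $s'/s$, in every interval,}
\begin{equation}\label{onset}
z_{\rm on}=\Phi(Z)+o(1)=\Delta\xi+\ln\frac{2C_E\gamma_P}{R^2+\alpha'_P\xi}+\gamma_E+o(1).
\end{equation}
The drift of the onset noticed in \cite{cf} is therefore governed by the Pomeron intercept.

To prove (\ref{onset}) we use $z/\Phi=n/(mZ)$. The decomposition of Section~3 gives
\[
\big\langle(z/\Phi-\omega)^2\big\rangle_*=\frac{c_2}{2Z}+\frac{c_3}{Z^2}\equiv\epsilon^2,
\]
with $\omega$ uniform on $(0,1)$. By Chebyshev's inequality, $T(z)$ differs from $\max(1-z/\Phi,0)$ by at most $\delta+\epsilon^2/\delta^2$ for any $\delta>0$. We take $\delta=\epsilon^{2/3}$ and note that $\epsilon'<\epsilon$. Then $T'-T$ is everywhere within $4\epsilon^{2/3}$ of a triangular function. This function rises with slope $1/\Phi-1/\Phi'$ up to $z=\Phi$, falls with slope $-1/\Phi'$ until $z=\Phi'$, and vanishes beyond. Since $\Phi'-\Phi\to\Delta\ln(s'/s)$, its height is of order $1/\ln Z$, much larger than $\epsilon^{2/3}$. Both slopes are at least of order $1/\ln^2Z$ in magnitude. Hence $z_{\rm on}-\Phi=O(Z^{-1/3}\ln^2Z)$.

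The rise does not continue to arbitrarily large $z$. {\it If $\omega\le\omega_{\max}$ and $n_0$ is Poissonian, then at fixed $s$ and $\eta_0$}
\begin{equation}\label{far}
\ln{\rm Prob}\,(n\ge z\av{n})=-\av{n}\,z\ln\ln z+O(z)\qquad(z\to\infty).
\end{equation}
Since $\av{n}'>\av{n}$, the integrated tail at the higher energy ends up below the one at the lower energy, however large the interval.

For the upper bound in (\ref{far}), let $N=\lceil z\av{n}\rceil$ and choose $t$ with $g(e^t)-1=N$, so that $t=\ln\ln N+O(1)$. Eq.~(\ref{Pn}) and $e^x-1\le xe^x$ give $\av{e^{tn}}\le1+\av{k}Ne^{Z\omega_{\max}N}$. Markov's inequality then bounds the probability by $e^{-N\ln\ln N+O(N)}$. For the lower bound, keep only $n=N$ and $k=\lceil N/\ln N\rceil$. Jensen's inequality gives $\mu_k\ge\mu_2^{k-1}$, so $\sigma_k\ge Ae^{-Z\omega_{\max}}Z^k\mu_2^{k-1}/k!\ge e^{-O(N)}$. The Poisson probability of $n=N$ is at least $e^{-km}(km/N)^N=e^{-N\ln\ln N+O(N)}$. The two bounds agree.

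\section{Numerical results}

The numbers in this section are hand evaluations of the formulae above, with no fit. We use the parameters of \cite{cf}: $\Delta=0.19$, $C_E=1.8$, $K=1.4$ and, in GeV$^{-2}$, $\alpha'_P=0.25$, $R^2=3.3$, $\gamma_P=0.85$. The moments are listed in Table~1.

\begin{table}[htb]
\centering
\caption{KNO moments and weighted moments in DPM, from eq.~(\ref{Cq}).}
\medskip
\begin{tabular}{ccccccccc}
\hline\hline
$\eta_0$&$\sqrt s$ (TeV)&$Z$&$\Phi$&$C_2$&$C_3$&$C_4$&$W_2$&$W_3$\\
\hline
0.5&0.9&6.056&2.379&1.949&5.32&18.3&1.400&2.47\\
&7&11.45&3.015&2.017&5.66&19.5&1.391&2.38\\
&14&14.26&3.235&2.056&5.86&20.3&1.385&2.33\\
\hline
2.4&0.9&6.056&2.379&1.658&3.81&10.8&1.385&2.37\\
&7&11.45&3.015&1.822&4.57&13.7&1.375&2.27\\
&14&14.26&3.235&1.888&4.89&15.1&1.370&2.24\\
\hline\hline
\end{tabular}
\end{table}

For $\eta_0=2.4$, $C_2$ and $C_3$ rise by 14\% and 28\% between 0.9 and 14~TeV, while $W_2$ and $W_3$ change by 1\% and 6\%. At these orders the new law is more accurate in the large interval than KNO scaling is in the small one, where $C_2$ and $C_3$ rise by 6\% and 10\%. The limiting shape of $\chi$ is not yet reached, since $w$ lies between 0.14 and 0.39.

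Solving $V_q=1$ between 0.9 and 7~TeV gives
\begin{equation}
\eta_2=0.32,\qquad\eta_3=0.32,\qquad\eta_4=0.36 .
\end{equation}
These values nearly coincide because $V_{q+1}=V_2^{\,q}\,W_q'/W_q$ and $W_q'/W_q$ is close to one. A cancellation in $C_2$ thus propagates to the next moments. This accounts for the approximate KNO scaling at the nearby value $\eta_0=0.5$. The effect is temporary, since (\ref{eta2}) gives $\eta_2=0.39$, 0.25 and 0.21 at 0.9, 7 and 14~TeV. The leading term of (\ref{onset}) is 2.4 at 0.9~TeV, close to the onset $z\sim2.5$ found in \cite{cf} for $\eta_0=2.4$, although our error bound is not small at this energy.

Table~2 shows the ATLAS moments computed in \cite{kt} and the $W_q$ which follow from them. We omit the 2.36~TeV point, where the measured distribution is truncated. We give central values only, as \cite{kt} does not list the correlations between moments.

\begin{table}[htb]
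\centering
\caption{ATLAS moments for $\eta_0=2.5$ \cite{kt} and the corresponding weighted moments. The samples have $n\ge2$ (upper rows) and $n\ge1$ (lower rows).}
\medskip
\begin{tabular}{ccccccccc}
\hline\hline
$p_T$ (MeV)&$\sqrt s$ (TeV)&$C_2$&$C_3$&$C_4$&$C_5$&$W_2$&$W_3$&$W_4$\\
\hline
$>100$&0.9&1.530&3.121&7.77&22.33&1.33&2.17&4.07\\
&7&1.712&4.025&11.58&38.43&1.37&2.31&4.47\\
&8&1.741&4.185&12.32&41.81&1.38&2.33&4.55\\
&13&1.799&4.491&13.74&48.49&1.39&2.36&4.63\\
\hline
$>500$&0.9&1.752&4.364&13.72&50.81&1.42&2.55&5.39\\
&7&1.985&5.701&20.59&87.64&1.45&2.63&5.64\\
&8&2.000&5.793&21.12&90.81&1.45&2.64&5.68\\
&13&2.065&6.209&23.57&105.77&1.46&2.68&5.82\\
\hline\hline
\end{tabular}
\end{table}

For $p_T>100$~MeV, $C_2$, $C_3$ and $C_4$ rise by 18\%, 44\% and 77\% between 0.9 and 13~TeV. The weighted moments of the same orders rise by 4\%, 9\% and 14\%. For $p_T>500$~MeV the figures are 18\%, 42\% and 72\%, against 2\%, 5\% and 8\%. This does not yet establish (\ref{law}) experimentally. Part of the reduction is generic: for a gamma distribution with the measured $C_2$, $W_2$ would rise by 7\% and 6\% in the two samples. Moreover, the remaining drift is upwards, whereas in DPM it is slightly downwards.

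The values for $p_T>100$~MeV are compatible with (\ref{bounds}). Those for $p_T>500$~MeV exceed the upper bounds. At 13~TeV one still finds $W_2=1.43$ after lowering $C_3$ and raising $C_2$ by the sum of their quoted statistical and systematic errors. No choice of $\Delta$, $K$ or the other DPM parameters can give such values. An additional ingredient is needed, such as diffractive events, a different profile or a broader distribution in each collision.

\section{Conclusions}

We have shown that multiple-scattering models of the form (\ref{sk}) obey an asymptotic scaling law in the variable $n\av{n}/\av{n^2}$. It holds in every central interval, and the scaling function is fixed by the distribution of the opacity. Its error is known exactly at each energy.

The pattern computed in \cite{cf} is a general consequence of multiple scattering with independent cluster emission. For each moment, the ratio of its values at the higher and lower energy increases with $\eta_0$ and crosses one at most once. In DPM the crossings for $q=2,3,4$ lie at $\eta_0=0.32$--$0.36$ between 0.9 and 7~TeV. Every fixed interval eventually violates KNO scaling, with $C_q\sim(\Delta\ln s)^{q-1}/q$. The tail starts to rise at $z\sim\Delta\ln s$, and the rise is reversed at very large $z$.

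These results concern models in which energy-momentum conservation is neglected, so they do not cover the fragmentation regions or multiplicities near the kinematic limit. The ratios $C_{q+1}/C_2^q$ require neither a cross-section normalization nor the counting of empty events. Measuring them in several intervals, with correlated errors, would test the scaling law and the bounds (\ref{bounds}) directly.

\end{document}
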